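\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{THM}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{corol}[lem]{Corollary}
\newtheorem{claim}[lem]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{rmk}[lem]{Remark}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\PHG}{PHG}

\begin{document}

\title[Arcs over Galois rings of odd characteristic]
{Large arcs in Hjelmslev planes \\ over Galois rings of odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An arc in the Hjelmslev plane over a chain ring of length two and odd
order $q^2$ has at most $q^2$ points. We prove that, over a Galois ring,
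this bound is attained only for $q=3$, and that it is missed by a positive
proportion whenever the residue characteristic is at least $5$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $R$ be a finite chain ring of length two, with residue field $\F_q$ of
characteristic $p$. The projective Hjelmslev plane $\PHG(2,R)$ has the
free submodules of $R^3$ of rank $1$ as points, and those of rank $2$ as
lines. An \emph{arc} is a set of points, no three of which lie on a line,
and $m_2(R)$ denotes the largest size of an arc. Such configurations
correspond to linear codes over $R$; we refer to \cite{HL1,HKL} for
background.

The basic problem of the subject is to compute $m_2(R)$, and the answer
depends on whether $R$ has characteristic $p$ or $p^2$. In the second case
$R$ is the Galois ring of order $q^2$, for instance $\Z/p^2\Z$. Honold and
Landjev proved that $m_2(R)=q^2+q+1$ for Galois rings of even order
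\cite{HL2}, while $m_2(R)\le q^2$ whenever $q$ is odd \cite{HL1}. Honold
and Kiermaier showed that the latter bound is attained by all rings of odd
prime characteristic \cite{HK}. For Galois rings of odd order, the known
estimates are:
\[
\left(\frac{q+1}{2}\right)^2\le m_2(R)\le q^2,
\]
see \cite{HK,KKK}. One has $m_2(\Z/9\Z)=9$, and Kiermaier, Koch and Kurz
found $m_2(\Z/25\Z)=21$ by a computer search \cite{KKK}. To our knowledge,
it has remained open whether the upper bound is attained for any larger
$q$, and whether it is asymptotically correct.

We answer the first question completely: arcs of $q^2$ points exist over
an odd Galois ring only for $q=3$ (Theorem \ref{ovals}). We answer the
second one, also in the negative, for all $p\ge5$, where we obtain:
\[
m_2(R)\le\left(1-\frac{(1-1/p)^2}{120}\right)q^2+O(q^{3/2}).
\]
For $R=\Z/p^2\Z$ the leading coefficient can be lowered to $44/45$
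(Theorem \ref{bounds}). We do not determine the limit of $m_2(R)/q^2$, and
for $p=3$ our gain over $q^2$ is only of order $q^{3/2}$.

The starting point is to regard a large arc as a lifting to $R$ of most
points of $\PG(2,q)$, and to restrict this lifting to each line. Its
component normal to the line is a function whose graph is an ordinary arc.
Two facts about these functions pull in opposite directions. On one hand,
they cannot be rational of small degree on average, since this would
produce a syzygy of small degree for the carry of Witt vector addition
(Theorem \ref{average}). Here we use an error-locator polynomial, in the
manner of Welch and Berlekamp \cite{WB} and of Polishchuk and Spielman
\cite{PS}. On the other hand, a large arc of $\PG(2,q)$ is the graph of a
rational function of small degree, once $p\ge 5$ (Theorem \ref{monoid}).
We get this from the dual line arrangement, starting from Segre's envelope
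of tangents \cite{S2}.

\medskip

Section \ref{sections} introduces liftings and their normal functions.
Arcs of exactly $q^2$ points are treated in Section \ref{exact}. The two
opposing degree estimates occupy Sections \ref{syzygy} and \ref{curves},
and they are combined in Section \ref{final}.

\section{Sections and their restriction to lines}\label{sections}

From now on $q$ is a power of an odd prime $p$, we write $\F=\F_q$ and
$N=q^2+q+1$, and $R$ is the Galois ring of order $q^2$ and characteristic
$p^2$. Multiplication by $p$ identifies $\F=R/pR$ with $pR$. Reduction
modulo $p$ maps points and lines of $\PHG(2,R)$ onto points and lines of
$\PG(2,q)$, and any projectivity of $\PG(2,q)$ lifts to $\PHG(2,R)$. All
conics are irreducible, and all implied constants are absolute.

\begin{dfn}
A \emph{section} over a subset $A$ of $\PG(2,q)$ is a set $K$ of points of
$\PHG(2,R)$ which reduces bijectively onto $A$. Let $\ell=\PP(V)$ be a
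line of $\PG(2,q)$, and let $L$ be a linear form on $R^3$ lifting an
equation of $\ell$. If $v\in V$ represents a point of $A$, choose a lift
$\tilde v\in R^3$ of $v$ representing a point of $K$, and define
$\nu_\ell(v)\in\F$ by:
\[
L(\tilde v)=p\,\nu_\ell(v).
\]
We call $\nu_\ell$ the \emph{normal function} of $K$ along $\ell$. We also
set $t_\ell=|\ell\setminus A|$.
\end{dfn}

The vector $\tilde v$ is unique up to a factor in $1+pR$, so $\nu_\ell$ is
well defined, and it is homogeneous of degree $1$. Another choice of $L$
multiplies $\nu_\ell$ by a non-zero constant and adds a linear form to it.

\begin{lem}\label{graph}
If the section $K$ is an arc, then for any line $\ell=\PP(V)$ the set:
\[
\Gamma_\ell=\{(v:\nu_\ell(v))\mid \langle v\rangle\in A\cap\ell\}\cup\{(0:1)\}
\]
is an arc of $q+2-t_\ell$ points in the plane $\PP(V\oplus\F)$.
\end{lem}

\begin{proof}
A line through $(0:1)$ contains at most one further point of
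$\Gamma_\ell$. Any other line is the graph of a linear form $\lambda$,
which we extend to $\F^3$. If $\nu_\ell=\lambda$ at three points, then
three points of $K$ lie on the line $L-p\lambda=0$.
\end{proof}

Let us write normal functions in coordinates. The Teichm\"uller
representative $[x]\in R$ of $x\in\F$ is the $p$-th power of any lift of
$x^{q/p}$. It is multiplicative in $x$, and we have
$[x]+[y]=[x+y]+p\,C(x,y)$, where:
\[
C(x,y)=C_0(x^{q/p},y^{q/p}),\qquad
C_0(x,y)=\frac{x^p+y^p-(x+y)^p}{p}\equiv\sum_{i=1}^{p-1}\frac{(-1)^i}{i}x^iy^{p-i}.
\]
Over the affine plane $z=1$, a section consists of points:
\[
\big([x]+pf(x,y):[y]+pg(x,y):1\big),
\]
for two functions $f,g$ with values in $\F$. For the line $\ell$ of
equation $\alpha x+\beta y=c$ we take $L=[\alpha]X+[\beta]Y-[c]Z$, and we
get:
\begin{equation}\label{normal}
\nu_\ell(x,y,1)=\alpha f(x,y)+\beta g(x,y)+C(\alpha x,\beta y).
\end{equation}

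We will need the usual variance estimate in $\PG(2,q)$. Let $m$ be a real
function on points, with total sum $e$, and let $m(\ell)$ be its sum over
$\ell$. The mean of $m(\ell)$ is $\tau=(q+1)e/N$. Since
$\sum_\ell m(\ell)^2=e^2+q\sum_Pm(P)^2$ and $N\tau^2\ge e^2$, we have:
\begin{equation}\label{variance}
\sum_\ell(m(\ell)-\tau)^2\le q\sum_Pm(P)^2.
\end{equation}
A first consequence is that large arcs are very nearly sections.

\begin{lem}\label{thin}
Let $K$ be an arc of $\PHG(2,R)$ with $|K|\ge N-q(q-1)/10$. Then $K$
contains a section with at least $|K|-q/2$ points.
\end{lem}

\begin{proof}
Set $e=N-|K|$, and let $u_P$ be the number of points of $K$ over
$P\in\PG(2,q)$. Suppose $u_P\ge1$ and fix $\xi\in K$ over $P$. Given a
line $\ell$ through $P$, exactly $q$ lines through $\xi$ reduce to $\ell$,
and they cover all points over $\ell\setminus\{P\}$. So at most $q$ of
these points are in $K$.

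Any other point of $K$ over $P$ lies on all $q$ of these lines for exactly
one $\ell$, and then $K$ has no point over $\ell\setminus\{P\}$. Distinct
points give distinct lines $\ell$, because $K$ is an arc. We have thus
found $u_P-1$ lines on which $P$ is the only occupied point. In particular
$|K|\le u_P+(q+2-u_P)q$, that is:
\[
(u_P-1)(q-1)\le e.
\]
Hence $u_P-1\le q/10$, and $u_P\le 0.44\,q$ as $q\ge3$.

Apply \eqref{variance} to $m(P)=1-u_P$. Here $\tau\le e/q\le q/10$, and
$\sum_Pm(P)^2=e+\sum_Pu_P(u_P-1)$. Let $\sigma$ be the sum of $u_P-1$ over
the occupied points. The $\sigma$ lines found above are distinct, and each
has $m(\ell)=q+1-u_P\ge0.9\,q$. Therefore:
\[
0.64\,q^2\sigma\le qe+0.44\,q^2\sigma.
\]
This gives $\sigma\le 5e/q\le q/2$, and we keep one point of $K$ over each
occupied point.
\end{proof}

\section{Arcs of $q^2$ points}\label{exact}

In the extremal case all normal functions are quadratic polynomials. This
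condition is stable under averaging, which leads quickly to our first
theorem.

\begin{THM}\label{ovals}
The plane $\PHG(2,R)$ contains an arc of $q^2$ points if and only if $q=3$.
\end{THM}

\begin{proof}
The equality $m_2(\Z/9\Z)=9$ is known, see \cite{HL1,HKL}. Let $q\ge5$,
and let $K$ be an arc of $q^2$ points. For odd $q$, an arc having two
points with the same reduction has at most $q^2-q+2$ points
\cite[Lemma 3.1]{KKK}. So $K$ is a section, over a set $A$ whose
complement has $q+1$ points.

Arcs of $\PG(2,q)$ have at most $q+1$ points, so Lemma \ref{graph} gives
$t_\ell\ge1$ for all $\ell$. A set of $q+1$ points meeting every line is a
line, hence we may assume that $A$ is the affine plane $z=1$. For each
affine line $\ell$, the arc $\Gamma_\ell$ has $q+1$ points, so it is a
conic by Segre's theorem \cite{S1}. This conic passes through $(0:1)$, so
its equation reads $b\,\nu_\ell=a$, with $b$ linear, $a$ quadratic, and
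$a,b$ coprime. Then $b$ has no zero on $A\cap\ell$, so it is a multiple of
$z$. We conclude that the pair $(f,g)$ describing $K$ has the following
property:
\begin{equation}\label{quadratic}
\text{on each affine line, \eqref{normal} is a polynomial function of degree at most $2$.}
\end{equation}

The pairs of functions $\F^2\to\F$ satisfying \eqref{quadratic} form an
affine space over $\F$. By \eqref{normal}, this space is stable under the
action of $\F^*\times\F^*$ given by:
\[
(f,g)\mapsto\big(\lambda^{-1}f(\lambda x,\mu y),\ \mu^{-1}g(\lambda x,\mu y)\big).
\]
The order of this group is prime to $p$. Averaging, we get an invariant
pair satisfying \eqref{quadratic}, still denoted by $(f,g)$; it need not
describe an arc.

By invariance, $g(x,1)$ is constant for $x\ne0$. It has degree at most $2$
in $x$ by \eqref{quadratic}, and $q-1>2$, so it is constant on $\F$. Using
invariance again, we see that $g$ is a constant multiple of $y$. In the
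same way $f$ is a constant multiple of $x$. Now \eqref{quadratic} for the
line $x+y=1$ says that $C(x,1-x)$ agrees on $\F$ with a polynomial of
degree at most $2$. But $C_0(x,1-x)=(x^p+(1-x)^p-1)/p$ is monic of degree
$p-1$, so $C(x,1-x)$ has degree $q-q/p$. This lies strictly between $2$
and $q$, a contradiction.
\end{proof}

\section{Denominators and syzygies of the carry}\label{syzygy}

To go further below $q^2$, we must allow missing points and poles. In this
section $K$ is any section over any set $A$, not necessarily an arc.

\begin{dfn}
A \emph{denominator} of $K$ along $\ell$ is a non-zero binary form $b$ on
$\ell$, defined over $\F$, for which there is a form $a$ of degree
$\deg b+1$, possibly zero, such that:
\[
a=b\,\nu_\ell\ \text{ on } A\cap\ell,\qquad a=b=0\ \text{ on }\ell\setminus A.
\]
We write $r_\ell$ for the least degree of a denominator, and $\bar r$ for
the mean of $r_\ell$ over the $N$ lines of $\PG(2,q)$.
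\end{dfn}

This notion is independent of the choice of $L$. The form of degree $q+1$
having a simple zero at each rational point of $\ell$ is always a
denominator, with $a=0$. We call it the \emph{trivial} one. In particular
$r_\ell\le q+1$. Let us set:
\[
\kappa=\frac1{24}\left(1-\frac1p\right)^2\ge\frac1{54}.
\]

\begin{THM}\label{average}
Every section satisfies $\bar r\ge\kappa q-O(\sqrt q)$.
\end{THM}

\begin{rmk}
The characteristic of $R$ is essential here. Over
$\F[\varepsilon]/(\varepsilon^2)$, the points with coordinates in $\F$
form a section over the whole plane, with $r_\ell=0$ for all $\ell$.
\end{rmk}

The characteristic enters through the next lemma, which bounds from below
the degree of a syzygy among the three forms $x^q$, $y^q$ and $C$.

\begin{lem}\label{cauchy}
Let $E\in\F[x,y]$ be a non-zero form with $EC\in(x^q,y^q)$. Then
$\deg E\ge(q-q/p)/2$.
\end{lem}

\begin{proof}
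Write $E=\sum x^iy^jE_{ij}(x^{q/p},y^{q/p})$, with $0\le i,j<q/p$. The
monomials $x^iy^j$ are a basis of $\F[x,y]$ over $\F[x^{q/p},y^{q/p}]$, so
$E_{ij}C_0\in(x^p,y^p)$ for all $i,j$. It is therefore enough to treat the
case $q=p$.

Let $E=\sum_{j=0}^de_jx^jy^{d-j}$, and suppose $d<(p-1)/2$. For
$d+1\le m\le2d+1$, both exponents of $x^my^{p+d-m}$ are smaller than $p$,
so this monomial does not occur in $EC_0$. This means:
\[
\sum_{j=0}^d\frac{(-1)^je_j}{m-j}=0,\qquad\text{for } d+1\le m\le 2d+1.
\]
The integers $0,\ldots,2d+1$ are distinct modulo $p$, so the Cauchy matrix
$(1/(m-j))$ is invertible. We get $E=0$, a contradiction.
\end{proof}

\begin{prop}\label{pencils}
Let $O_1,O_2,O_3$ be distinct points of a line $\ell_\infty$, and let
$\cL$ be the set of the $3q$ other lines through them. Let $k,D\ge0$ be
integers with $D+3k+3<(q-q/p)/2$. For each $\ell\in\cL$, let $b_\ell$ be a
denominator vanishing to order at most $k$ at $\ell\cap\ell_\infty$. Then:
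\[
\sum_{\ell\in\cL}\deg b_\ell\ge\binom{D+2}{2}.
\]
\end{prop}

\begin{proof}
Choose coordinates so that $\ell_\infty$ is $z=0$ and $\cL$ consists of
the lines $x=c$, $y=c$ and $x+y=c$, for $c\in\F$. Let $a_\ell$ be the form
paired with $b_\ell$. Setting $z=1$, we view $a_\ell$ and $b_\ell$ as
polynomials in one variable, and as such they satisfy
$\deg a_\ell\le\deg b_\ell+k+1$.

Suppose that the inequality fails. Counting linear conditions, we find a
non-zero $E\in\F[x,y]$, of degree $d\le D$, whose restriction to each
$\ell\in\cL$ is divisible by $b_\ell$. Extend $f$ and $g$ by zero to all
of $\F^2$. By \eqref{normal}, the normal functions along the three pencils
are $f$, $g$ and $f+g+C$.

On a line $\ell$ of equation $x=c$, the function $Ef$ coincides with the
polynomial $(E_{|\ell}/b_\ell)\,a_\ell$ at every affine rational point.
Indeed, this is clear on $A$, and off $A$ both vanish. That polynomial has
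degree at most $d+k+1$. The same holds for the other two pencils.
Interpolating in $c$, we see that the functions $Ef$, $Eg$ and $E(f+g+C)$
are given by polynomials $P_1,P_2,P_3$ which are linear combinations,
respectively, of:
\[
x^iy^j,\qquad y^ix^j,\qquad (x+y)^ix^j,\qquad\text{with } i\le q-1,\quad j\le d+k+1.
\]

So $\Theta=P_3-P_1-P_2-EC$ vanishes on $\F^2$. By scaling with $\F^*$, so
does the sum of the homogeneous parts of $\Theta$ whose degree is
congruent to $q+d$ modulo $q-1$. This sum has degree at most $q+d$,
because $\deg\Theta\le q+d+k$ and $k<q-1$. Reducing it modulo $x^q-x$ and
$y^q-y$, we deduce that the part of $\Theta$ of degree $q+d$ lies in
$(x^q,y^q)$.

In degree $q+d$, the terms of $P_1,P_2,P_3$ have $i\ge q-k-1$. Writing
$E_d$ for the leading form of $E$, we obtain:
\[
E_d\,C\in\big(x^{q-k-1},\,y^{q-k-1},\,(x+y)^{q-k-1}\big).
\]
Since $(x+y)^q=x^q+y^q$, it follows that
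$(xy(x+y))^{k+1}E_d\,C\in(x^q,y^q)$. Lemma \ref{cauchy} now gives
$d+3k+3\ge(q-q/p)/2$, against our assumption.
\end{proof}

\begin{proof}[Proof of Theorem \ref{average}]
Set $k=\lceil\sqrt q\,\rceil$ and $D=(q-q/p)/2-3k-4$. If $D<0$ then $q$ is
bounded and there is nothing to prove, so we assume $D\ge0$.

Fix a denominator $b_\ell$ of degree $r_\ell$ on each line. For
$O\in\ell$, let $b_{\ell,O}$ be $b_\ell$ if this vanishes to order at most
$k$ at $O$, and the trivial denominator otherwise. On a given line, the
second case occurs for at most $(q+1)/k$ points. So the mean of
$\rho(O)=\sum_{\ell\ni O}\deg b_{\ell,O}$ over all points $O$ is at most
$(q+1)(\bar r+(q+1)/k)$. Averaging over triples of distinct collinear
points, we find one for which $\rho(O_1)+\rho(O_2)+\rho(O_3)$ is at most
three times this number. Proposition \ref{pencils} yields:
\[
3(q+1)\left(\bar r+\frac{q+1}{k}\right)\ge\frac{D^2}{2}
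=\frac18\left(1-\frac1p\right)^2q^2-O(q^{3/2}),
\]
and the theorem follows.
\end{proof}

\section{Curves through an arc with one highly singular point}\label{curves}

This section takes place over the field $\F$ only. We show that a large
arc lies on a curve of small degree, whose multiplicity at a prescribed
point of the arc is one less than the degree.

\begin{THM}\label{monoid}
Assume $p\ge5$, and let $\Gamma$ be an arc of $q+2-t$ points in $\PG(2,q)$
containing $(0:0:1)$. Then there are binary forms $a,b$ over $\F$, with
$b\ne0$ of degree at most $4t$ and $a$ of degree $\deg b+1$, possibly zero,
such that $\Gamma$ lies on the curve:
\[
b(v_1,v_2)\,v_3=a(v_1,v_2).
\]
\end{THM}

\begin{proof}
If $4t\ge q+1$, we take $b=v_1v_2^q-v_2v_1^q$ and $a=0$. So we assume
$4t\le q$. Note that $t\ge1$ as $q$ is odd.

We work in the dual plane, with coordinates $x=(x_1,x_2,x_3)$, and write
$\partial_i=\partial/\partial x_i$. The points of $\Gamma$ give linear
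forms $\lambda$, and we denote by $H_\lambda$ the line $\lambda=0$. Let
$F$ be the product of these forms. The only singularities of the
arrangement $\Delta=\{F=0\}$ are nodes. Consider the $1$-form:
\[
\omega=\det(x,x^q,dx)=\sum\omega_i\,dx_i,\qquad
\omega_3=x_1x_2^q-x_2x_1^q,
\]
where $\omega_1,\omega_2$ are obtained by cyclic permutation. It is
invariant under $\mathrm{SL}_3(\F)$ and vanishes at all rational points.
The matrix $(\partial_i\omega_j)$ is skew-symmetric and vanishes at no
point of the plane.

At the points of $H_\lambda$, the form $\omega$ is $d\lambda$ times a
binary form with a simple zero at each of the $q+1$ rational points. Also,
$dF$ is $d\lambda$ times a binary form with a simple zero at each of the
$q+1-t$ nodes. Hence:
\[
\omega=w_\lambda\,dF\qquad\text{at the points of }H_\lambda,
\]
where $w_\lambda$ is a form of degree $t$ on $H_\lambda$, whose zeros are
the rational points that are not nodes.

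The next claim is Segre's lemma of tangents, together with his envelope
\cite{S2}. A version with this choice of signs is in \cite{BL}.

\begin{claim}\label{tangents}
We have $w_\lambda=-w_\mu$ at the node $H_\lambda\cap H_\mu$. There is a
form $G$ of degree $2t$ over $\F$ which restricts to $w_\lambda^2$ on each
$H_\lambda$.
\end{claim}

Indeed, take coordinates with $\lambda=x_1$ and $\mu=x_2$, and write
$F=x_1x_2F_0$. On $H_\lambda$ we have $\omega_1=x_2x_3^q-x_3x_2^q$ and
$\partial_1F=x_2F_0$. On $H_\mu$ we have $\omega_2=x_3x_1^q-x_1x_3^q$ and
$\partial_2F=x_1F_0$. So $w_\lambda=1/F_0$ and $w_\mu=-1/F_0$ at
$(0,0,1)$. The squares thus glue to a section of $\cO_\Delta(2t)$. This
extends to the plane, where line bundles have no first cohomology, and the
claim is proved.

The forms $F$ and $G$ are coprime. We set
$\alpha=\sum\alpha_i\,dx_i=dF/F+dG/(2G)$, and we define two $3\times3$
matrices of rational functions:
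\[
Q_{ij}=\frac{\partial_i\alpha_j}{2}+\frac{\alpha_i\alpha_j}{4}
+\frac{\omega_i\omega_j}{4GF^2},\qquad
W_{ij}=\frac{\partial_i\omega_j}{2}+\frac{\omega_i\alpha_j-\alpha_i\omega_j}{4}.
\]
The first is symmetric and the second is skew-symmetric. Both transform as
bilinear forms under $\mathrm{SL}_3(\F)$.

\begin{claim}\label{rows}
The matrices $S=G^2Q$ and $T=GW/F$ have polynomial entries, homogeneous of
degrees $4t-2$ and $3t-2$. On $H_\lambda$, each row of $S-3w_\lambda T$ is
a multiple of the vector of coefficients of $\lambda$.
\end{claim}

The degrees follow from $\deg F=q+2-t$, and the only possible poles of $S$
and $T$ are the lines of $\Delta$. So it suffices to expand along one such
line. We may assume $\lambda=x_3$. Write $y=x_3$ and $\phi=\omega_3$, and
work in $\F(x_1,x_2)((y))$. Let $w$ be the square root of $G$ with
constant term $w_\lambda$, and let $u=wF$. Then $\alpha=du/u$, and for
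some power series $\gamma$ we have:
\[
u=y\phi\,(1+y\gamma),\qquad \omega=\phi\,dy-y\,d\phi+O(y^q).
\]
Substituting, we find:
\[
\frac{du+\omega}{u}=\frac{2\,dy}{y}
+\frac{y}{1+y\gamma}\left(d\gamma+\gamma\frac{d\phi}{\phi}\right)+O(y^{q-1}).
\]
So $\beta=(du+\omega)/(2u)$ can be written as $dy/y+y\theta$, where the
$1$-form $\theta$ has no pole along $y=0$. We now compute the Riccati
expression $\partial_i\beta_j+\beta_i\beta_j$ in two ways: first from
$\beta=(\alpha+\omega/u)/2$, then from $\beta=dy/y+y\theta$. With
$\delta=(0,0,1)$, the result is:
\[
Q_{ij}+\frac{W_{ij}}{u}=2\delta_i\theta_j+\theta_i\delta_j+O(y).
\]
The symmetric and skew-symmetric parts of this identity are:
\[
Q_{ij}=\tfrac32(\delta_i\theta_j+\theta_i\delta_j)+O(y),\qquad
\frac{W_{ij}}u=\tfrac12(\delta_i\theta_j-\theta_i\delta_j)+O(y).
\]
Hence $S=G^2Q$ and $wT=G^2W/u$ have no pole along $y=0$, and:
\[
S_{ij}-3wT_{ij}=3G^2\theta_i\delta_j+O(y).
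\]
As $w$ is a unit, this proves the claim.

\begin{claim}\label{nonzero}
The matrix $T$ is not zero.
\end{claim}

The curve $G=0$ has at most $2tq+1$ rational points. The number of
rational points which are not nodes of $\Delta$ is at least
$N-\binom{q+1}2=\binom{q+1}2+1$, and this is larger since $4t\le q$. So
$G$ is non-zero at one of them. Such a point is not on $\Delta$, because
$G$ vanishes at the smooth rational points of $\Delta$. There $\alpha$ is
regular and $\omega$ vanishes, so $W=\frac12(\partial_i\omega_j)\ne0$, as
required.

We can now construct the curve. The point $(0:0:1)$ of $\Gamma$
corresponds to $\lambda=x_3$. Divide $S$ and $T$ by the largest power of
$x_3$ dividing all their entries, and call the quotients $S'$ and $T'$.
The last assertion of Claim \ref{rows} remains true for $S'$ and $T'$ on
each line $H_\mu\ne H_\lambda$. The matrix of binary forms:
\[
M=(S'+3w_\lambda T')_{|H_\lambda}
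\]
is not zero. Indeed, its symmetric and skew-symmetric parts are the
restrictions of $S'$ and $3w_\lambda T'$, and $3w_\lambda\ne0$ because
$p\ge5$. Take a non-zero row of $M$ and substitute $(x_1,x_2)=(v_2,-v_1)$.
We get forms $M_1,M_2,M_3$ in $v_1,v_2$, of a common degree at most
$4t-2$.

Let $(v_1:v_2:v_3)$ be another point of $\Gamma$, with linear form $\mu$.
The node $H_\lambda\cap H_\mu$ is $(v_2:-v_1:0)$, and there
$M=S'-3w_\mu T'$ by Claim \ref{tangents}. So $(M_1,M_2,M_3)$ is a multiple
of $(v_1,v_2,v_3)$ at this point, and:
\[
M_1v_3=v_1M_3,\qquad M_2v_3=v_2M_3.
\]
If $M_i\ne0$ for some $i\in\{1,2\}$, we take $b=M_i$ and $a=v_iM_3$.
Otherwise $M_3$ is a non-zero form vanishing at all these points, and we
take $b=M_3$ and $a=0$. In both cases $\deg b\ge1$, for the other points
of $\Gamma$ are at least three and are not collinear. So the curve passes
through $(0:0:1)$ as well.
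\end{proof}

\begin{corol}\label{small}
Let $K$ be a section which is an arc, and let $\ell$ be a line.
\begin{enumerate}[i)]
\item If $p\ge5$, then $r_\ell\le5t_\ell$.
\item If $\Gamma_\ell$ lies on a conic, then $r_\ell\le t_\ell+1$.
\end{enumerate}
\end{corol}

\begin{proof}
In both cases we have a relation $b\,\nu_\ell=a$ on $A\cap\ell$, with
$b\ne0$. In the first one $\deg b\le4t_\ell$, by Lemma \ref{graph} and
Theorem \ref{monoid}. In the second one $\deg b=1$. It remains to multiply
$a$ and $b$ by the form of degree $t_\ell$ vanishing on $\ell\setminus A$.
\end{proof}

\section{Upper bounds for the size of an arc}\label{final}

We now compare Corollary \ref{small} with Theorem \ref{average}.

\begin{THM}\label{bounds}
Let $R$ be the Galois ring of odd order $q^2$ and characteristic $p^2$.
\begin{enumerate}[i)]
\item\label{general} If $p\ge5$, then
$m_2(R)\le\big(1-\frac1{120}(1-\frac1p)^2\big)q^2+O(q^{3/2})$.
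\item\label{prime} If $q=p$, then $m_2(R)\le\frac{44}{45}p^2+O(p^{3/2})$.
\item\label{three} If $p=3$, then $m_2(R)\le q^2-\frac14q^{3/2}+O(q^{5/4})$.
\end{enumerate}
In particular, there is an absolute constant $c>0$ such that
$m_2(R)\le(1-c)q^2$ whenever $p\ge5$.
\end{THM}

For the last two parts we rely on two results about arcs of $\PG(2,q)$,
with $q$ odd. By Segre \cite{S2}, an arc with more than
$q-\frac14\sqrt q+\frac74$ points lies on a conic. By Voloch \cite{V}, if
$q=p$ the same holds for an arc with more than $\frac{44}{45}p+\frac89$
points. The next lemma transfers any statement of this kind to the ring
$R$. Given a section over $A$, we write $\tau$ for the mean of $t_\ell$.
Then $\tau=(q+1)(N-|A|)/N$, so:
\begin{equation}\label{size}
|A|\le N-q\tau.
\end{equation}

\begin{lem}\label{transfer}
Let $1\le s\le\frac23\kappa q$, and suppose that each arc of $\PG(2,q)$
with at least $q+2-s$ points lies on a conic. If $q$ exceeds an absolute
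constant, then $\tau\ge s-15\sqrt s$ for every section which is an arc.
\end{lem}

\begin{proof}
We may assume $\tau<s$. Let $\pi$ be the proportion of lines with
$t_\ell>s$. The other lines have $r_\ell\le s+1$ by Lemma \ref{graph} and
Corollary \ref{small}. So Theorem \ref{average} gives:
\[
\kappa q-O(\sqrt q)\le\tfrac23\kappa q+1+(q+1)\pi.
\]
For large $q$ we get $\pi\ge\kappa/4\ge1/216$. On the other hand,
\eqref{variance} for the characteristic function of the complement of $A$
shows that $t_\ell$ has variance at most $\tau$. Hence
$\pi\le s/(s-\tau)^2$, and $s-\tau\le\sqrt{216\,s}\le15\sqrt s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounds}]
For the three estimates we may assume that $q$ is large. Arcs with fewer
than $N-q(q-1)/10$ points satisfy all of them. By Lemma \ref{thin}, it is
then enough to consider arcs which are sections.

If $p\ge5$, Corollary \ref{small} and Theorem \ref{average} give
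$5\tau\ge\bar r\ge\kappa q-O(\sqrt q)$, and \eqref{general} follows from
\eqref{size}. For \eqref{prime}, Voloch's theorem allows us to apply Lemma
\ref{transfer} with $s=p/45$, which is at most $\frac23\kappa p$ for
$p\ge11$. For \eqref{three}, Segre's theorem allows us to apply it with
$s=\frac14\sqrt q$. In both cases we conclude again by \eqref{size}.

The final assertion follows from \eqref{general} for large $q$. For the
finitely many remaining values, we have $m_2(R)\le q^2-1$ by Theorem
\ref{ovals}.
\end{proof}

\begin{rmk}
In characteristic $3$, the only missing step is the non-vanishing of the
matrix $M$ in the proof of Theorem \ref{monoid}, which uses $3\ne0$.
Theorem \ref{average} holds there without change. So any bound
$\deg b=O(t)$ in Theorem \ref{monoid} for $p=3$ would extend the final
assertion of Theorem \ref{bounds} to all odd $q\ge5$.
\end{rmk}

\end{document}
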